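# A short proof of the axiomatic characterization of genuine equivariant factorization homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horev proved that, for a finite group $G$, genuine equivariant factorization homology identifies $G$-disk algebras with homology theories for $G$-manifolds. We give a short proof. Compatibility with restrictions and norms, excision, and continuity all follow from one descent lemma for embedding spaces. Uniqueness follows from an elementary cutting argument, without Morse theory. The proof needs only ordinary sifted colimits in the target.

## 1. Introduction

Ayala and Francis [AF, Thm. 3.24] characterized factorization homology by $\otimes$-excision. Weelinck [We] proved a version for manifolds with an action of a finite group, without restriction or norm functors. Horev [H, Thm. 6.0.2] proved the genuine equivariant theorem: for every tangential structure and every presentable $G$-symmetric monoidal target, factorization homology is an equivalence from $G$-disk algebras to homology theories. Miladinović extended Horev's framework to compact Lie groups with finite stabilizers; see the survey [M].

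To my knowledge, the proof in [H, §§3.8, 4–6] is the simplest one known for Horev's theorem. The table compares it with the proof given here.

| Step | In [H] | Here |
|---|---|---|
| The extension from disks respects restrictions and norms | Parametrized colimits and $G$-operadic Kan extensions | Lemma 1 and fibrewise Kan extension |
| Excision | Configuration spaces, the localization theorem [AF, Prop. 2.19], and a parametrized pushforward | Lemma 1 and the contractibility of a directed poset |
| Sequential unions | A separate analysis of slice categories | Lemma 1 |
| Uniqueness | Equivariant Morse functions and handle-bundle decompositions [Wa] | Sard's theorem and induction on dimension |

Two observations produce the simplification.

1. Every finite subset of a $G$-manifold lies in an invariant disk, and this covering property survives restriction and induction. So the parametrized colimit defining factorization homology is an *ordinary* colimit over the poset of invariant disks.
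2. An open subset of a cylinder $N\times\mathbb R$ is exhausted by finite unions of boxes, and these can be cut into pieces isotopy equivalent to cylinders. This replaces handle decompositions.

The resulting theorem is stronger than Horev's. A footnote in the introduction of [H] conjectures that presentability can be weakened to distributivity over parametrized sifted colimits. We show that ordinary sifted colimits suffice.

**Credit and inputs.** Proving cofinality statements about disks with the Seifert–van Kampen theorem is Lurie's method [HA, §5.5.2]. The covers we use go back to Weiss [W]. Krannich and Kupers [KK] derive non-equivariant gluing formulas for embedding presheaves from descent for such covers. The last step of §5 follows the familiar local-to-global pattern of [B, §V.9].

From [H] we take only the definitions of the objects in the theorem. The proof uses general category theory from [HTT], Lurie's Seifert–van Kampen theorem, and elementary differential topology. Parametrized colimits appear only in §6, to match our formulation with Horev's.

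## 2. Definitions and statement

Categories are $\infty$-categories, and "contractible" means weakly contractible. Manifolds are smooth, second countable, without boundary, and possibly empty. Open subsets of a manifold with a group action are assumed invariant, and maps and isotopies are assumed equivariant. Groups act trivially on $\mathbb R$. Fix a finite group $G$ and a dimension $n$.

### Manifolds and disks

For a finite $G$-set $X$, let $\mathrm{Mfld}(X)$ be the category of $n$-dimensional $G$-manifolds with a map to $X$. Its mapping spaces are the spaces $\mathrm{Emb}(M,N)$ of open embeddings over $X$. Either the compact-open or the weak $C^\infty$ topology may be used. Its equivalences are called *isotopy equivalences*. Taking the fibre over $eH$ identifies $\mathrm{Mfld}(G/H)$ with the category of $H$-manifolds.

A *disk* is a manifold diffeomorphic to the total space of an equivariant vector bundle over a finite set. It may be empty or disconnected. Let $\mathrm{Disk}(X)\subset\mathrm{Mfld}(X)$ be the full subcategory of objects equivalent to disks. Let $\mathcal U(M)$ be the *poset* of open subsets of $M$ that are disks.

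A span $\alpha=(X\leftarrow W\to Y)$ of finite $G$-sets defines a functor
$$\mathrm{Mfld}(X)\to\mathrm{Mfld}(Y),\qquad M\mapsto\alpha M=W\times_XM.$$
This functor preserves disks.

### Monoidal structures and framings

Write $\mathbb F$ for the category $\underline{\mathbf{Fin}}^G_*$ of [H]. An object $I$ is a finite $G$-set $X_I$ with a map to an orbit. A morphism $\alpha\colon I\to I'$ has an underlying span from $X_I$ to $X_{I'}$. An orbit $O$ is regarded as an object through its identity map.

A *$G$-symmetric monoidal category* is a cocartesian fibration $p\colon\mathcal C\to\mathbb F$ satisfying the Segal condition $\mathcal C_I\simeq\prod_O\mathcal C_O$, where $O$ runs over the orbits of $X_I$. Its transport functors $\alpha_!\colon\mathcal C_I\to\mathcal C_{I'}$ encode restrictions, tensor products and norms. We write $\mathrm{Fun}^\otimes$ for the category of functors over $\mathbb F$ that preserve cocartesian edges.

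Fix a $G$-map $f\colon B\to BO_n(G)$. Let $\mathcal M\to\mathbb F$ be the $G$-symmetric monoidal category of $f$-framed manifolds [H, §§3.3–3.5]. By definition, $\mathcal M_I\to\mathrm{Mfld}(X_I)$ is the base change, along the tangent classifier, of
$$\mathcal S^G_{/X_I\times B}\longrightarrow\mathcal S^G_{/X_I\times BO_n(G)},$$
where $\mathcal S^G$ denotes $G$-spaces. On underlying manifolds, $\alpha_!$ is $M\mapsto\alpha M$. A framing of a disjoint union is a framing of each summand.

Let $\mathcal D\subset\mathcal M$ be the full subcategory of framed disks. It is closed under transport. Objects of $\mathrm{Fun}^\otimes(\mathcal D,\mathcal C)$ are called *disk algebras*.

The displayed functor is a right fibration, hence so is $\mathcal M_I\to\mathrm{Mfld}(X_I)$. Therefore, for $M\in\mathcal M_I$,
$$(\mathcal M_I)_{/M}\simeq\mathrm{Mfld}(X_I)_{/M},\qquad(\mathcal D_I)_{/M}\simeq\mathrm{Disk}(X_I)_{/M}.\tag{1}$$
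In particular, every diagram of manifolds over $M$ is canonically framed.

### The axioms

Let $H\le G$. A *collar decomposition* of an $H$-manifold $M$ is a smooth invariant map $\phi\colon M\to[-1,1]$ with an identification $\phi^{-1}(-1,1)\cong Z\times(-1,1)$ over $(-1,1)$. Its three *pieces* are
$$M_-=\phi^{-1}[-1,1),\qquad Z\times(-1,1),\qquad M_+=\phi^{-1}(-1,1].$$

We spell out the associated bar construction. Let $\mathcal V$ be the following topological category. Its objects are the open sets $V\subset[-1,1]$ that have finitely many components and contain $\{|t|\ge\frac12\}$. Its morphisms are the increasing smooth embeddings that fix $\{|t|\ge\frac12\}$ pointwise.

Call the components of $[-1,1]\setminus V$ the *gaps* of $V$. Given $h\colon V\to V'$, each gap of $V'$ cuts $h(V)$ in two and so determines a gap of $V$. This defines a monotone map from the gaps of $V'$ to the gaps of $V$. The embeddings inducing a given monotone map form a nonempty convex set. Hence taking gaps is an equivalence $\mathcal V\simeq\Delta_+^{op}$.

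Let $h$ act by $\mathrm{id}_Z\times h$ on the collar and by the identity elsewhere. Then $V\mapsto\phi^{-1}(V)$ is an augmented simplicial manifold $M_\bullet\to M$, with
$$M_k\cong M_-\sqcup\big(Z\times(-1,1)\big)^{\sqcup k}\sqcup M_+.\tag{2}$$
For $M$ framed and $F\in\mathrm{Fun}^\otimes(\mathcal M,\mathcal C)$, the simplicial object $F(M_\bullet)$ is the two-sided bar construction of [H, §5.2].

The functor $F$ is a *homology theory* if the following hold for all $H\le G$ and all $M\in\mathcal M_{G/H}$.

* **Excision.** For every collar decomposition of $M$, the map
$$F(M_-)\otimes_{F(Z\times(-1,1))}F(M_+):=\operatorname{colim}_{\Delta^{op}}F(M_\bullet)\longrightarrow F(M)$$
is an equivalence. (If $Z=\emptyset$, then $M_\bullet$ is constant and this is automatic.)
* **Sequential unions.** If $M$ is the union of open subsets $U_1\subset U_2\subset\cdots$, then $\operatorname{colim}F(U_i)\to F(M)$ is an equivalence.

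Let $\mathcal H(\mathcal M,\mathcal C)\subset\mathrm{Fun}^\otimes(\mathcal M,\mathcal C)$ be the full subcategory of homology theories.

### The theorem

Consider the following condition on a $G$-symmetric monoidal category $\mathcal C$.

> **(S)** Every fibre $\mathcal C_I$ has sifted colimits, and every transport functor $\alpha_!$ preserves them.

**Theorem.**

**(A)** *If $\mathcal C$ satisfies* (S), *then restriction $\mathrm{Fun}^\otimes(\mathcal M,\mathcal C)\to\mathrm{Fun}^\otimes(\mathcal D,\mathcal C)$ has a fully faithful left adjoint $L$, and*
$$LA(M)\simeq\operatorname*{colim}_{U\in\mathcal U(M)}A(U).$$

**(B)** *If $\mathcal C$ satisfies* (S), *then the counit $L(F|_{\mathcal D})\to F$ is an equivalence if and only if $F$ is a homology theory. Hence $L$ restricts to an equivalence*
$$\mathrm{Fun}^\otimes(\mathcal D,\mathcal C)\simeq\mathcal H(\mathcal M,\mathcal C).$$

**(C)** *Every presentable $G$-symmetric monoidal category satisfies* (S). *For such a target, $LA$ is Horev's factorization homology $\int_-A$.*

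Parts (B) and (C) together give [H, Thm. 6.0.2] in full.

## 3. The descent lemma

Let $M\in\mathrm{Mfld}(X)$. A *Weiss diagram* in $M$ is a monotone map $i\mapsto U_i$ from a poset $P$ to the open subsets of $M$ with the following property: for every finite subset $T\subset M$, the poset
$$P_T=\{i\in P: T\subset U_i\}$$
is contractible. We need four examples.

**(W1)** *An increasing sequence of open subsets with union $M$.* Here $P_T$ has a least element.

**(W2)** *The poset $\mathcal U(M)$.* Choose an invariant Riemannian metric. By the exponential map, the $\varepsilon$-neighbourhoods of the finite set $GT$ are disks for small $\varepsilon$. Every invariant open set containing $T$ contains all sufficiently small ones. So $P_T$ is nonempty and downward directed.

**(W3)** *Complements of walls.* Let $\phi\colon M\to[-1,1]$ be continuous and invariant. Let $Q$ be the poset of nonempty finite subsets $S\subset(-\frac12,\frac12)$, ordered by reverse inclusion, and put $U_S=M\setminus\phi^{-1}(S)$. Then $Q_T=\{S:S\cap\phi(T)=\emptyset\}$ is nonempty and closed under unions, so it is downward directed.

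**(W4)** *If $(U_i)$ is a Weiss diagram in $M$ and $\alpha$ is a span, then $(\alpha U_i)$ is a Weiss diagram in $\alpha M$.* Indeed, let $\pi\colon\alpha M\to M$ be the projection. Then $\alpha U_i=\pi^{-1}(U_i)$, so $T\subset\alpha U_i$ if and only if $\pi(T)\subset U_i$.

We use Lurie's Seifert–van Kampen theorem [HA, Thm. A.3.1]:

> Let $(Y_i)_{i\in P}$ be a monotone family of open subsets of a topological space $Y$. If $\{i:y\in Y_i\}$ is contractible for every $y\in Y$, then $\operatorname{hocolim}Y_i\to Y$ is a weak equivalence.

**Lemma 1.** *Let $(U_i)_{i\in P}$ be a Weiss diagram in $M$, and let $E\to M$ be an embedding of a disk. Then $\operatorname{colim}_i\mathrm{Map}_{/M}(E,U_i)$ is contractible.*

*Proof.* Colimits of spaces commute with base change. So the space in question is a homotopy fibre of
$$\operatorname*{hocolim}_i\mathrm{Emb}(E,U_i)\longrightarrow\mathrm{Emb}(E,M),$$
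and it suffices to show that this map is a weak equivalence.

Let $E_0\subset E$ be the zero section, which is a finite set. The subsets
$$Y_i=\{e:e(E_0)\subset U_i\}\subset\mathrm{Emb}(E,M)$$
are open, and $\{i:e\in Y_i\}=P_{e(E_0)}$ is contractible. Hence $\operatorname{hocolim}Y_i\simeq\mathrm{Emb}(E,M)$.

It remains to show that each inclusion $\mathrm{Emb}(E,U_i)\subset Y_i$ is a weak equivalence. Choose an invariant inner product on $E$, and define self-embeddings
$$r_t(v)=\frac{v}{\sqrt{1+t^2|v|^2}},\qquad t\ge0.$$
Then $r_0=\mathrm{id}$, and $r_t$ has image $\{|v|<1/t\}$ for $t>0$. Precomposition with $r_t$ preserves both $Y_i$ and $\mathrm{Emb}(E,U_i)$.

For a compact family of embeddings in $Y_i$, there is one $\varepsilon>0$ such that all of them send $\{|v|<\varepsilon\}$ into $U_i$. So precomposition with $r_t$, for $0\le t\le1/\varepsilon$, deforms any map of pairs $(D^k,S^{k-1})\to(Y_i,\mathrm{Emb}(E,U_i))$ into the subspace, through maps of pairs. ∎

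Recall Quillen's Theorem A: a functor $u\colon P\to\mathcal E$ is cofinal if and only if each comma category $P\times_{\mathcal E}\mathcal E_{e/}$ is contractible. This comma category has the homotopy type of $\operatorname{colim}_i\mathrm{Map}(e,u(i))$ [HTT, 4.1.3.1, 3.3.4.6]. If $u$ and $vu$ are cofinal, then so is $v$ [HTT, 4.1.1.3]. A category is *sifted* if it is nonempty and its diagonal is cofinal.

**Lemma 2.** *Let $M\in\mathrm{Mfld}(X)$.*

1. *The functor $\mathcal U(M)\to\mathrm{Disk}(X)_{/M}$ is cofinal.*
2. *For every span $\alpha$ from $X$ to $Y$, the functor $\alpha\colon\mathrm{Disk}(X)_{/M}\to\mathrm{Disk}(Y)_{/\alpha M}$ is cofinal.*
3. *The category $\mathrm{Disk}(X)_{/M}$ is sifted.*

*Proof.* By Lemma 1 and Theorem A, every Weiss diagram consisting of disks is cofinal in the corresponding slice category of disks. Applied to (W2), this gives the first claim. By (W4), it also shows that the composite
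$$\mathcal U(M)\to\mathrm{Disk}(X)_{/M}\to\mathrm{Disk}(Y)_{/\alpha M}$$
is cofinal, which gives the second claim.

For the span $X\leftarrow X\sqcup X\xrightarrow{=}X\sqcup X$, the functor in the second claim is the diagonal of $\mathrm{Disk}(X)_{/M}$. This category contains the empty disk, so it is sifted. ∎

The next lemma relates (W3) to the bar construction. The functor $Q\to\mathcal V$ given by $S\mapsto[-1,1]\setminus S$ corresponds, on taking gaps, to the functor $Q\to\Delta^{op}$ that regards $S$ as an ordered set.

**Lemma 3.** *The functor $Q\to\Delta^{op}$ is cofinal.*

*Proof.* The comma category at $[k]$ is the poset of pairs consisting of $S\in Q$ and a monotone map $S\to[k]$, ordered by restriction. Partially order $R=(-\frac12,\frac12)\times[k]$ by declaring $(s,a)<(t,b)$ if $s<t$ and $a\le b$. Taking graphs identifies the comma category with the poset of nonempty finite chains in $R$, under reverse inclusion. Its nerve is the barycentric subdivision of the nerve of $R$.

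Every finite subset of $R$ has an upper bound of the form $(t,k)$. So $R$ is directed, and hence contractible. ∎

## 4. Existence

We use two standard facts about a cocartesian fibration $p\colon\mathcal C\to\mathbb F$.

**(K1)** A cone in a fibre of $p$ is a $p$-colimit if and only if every transport functor takes it to a colimit cone. Cofinal restriction affects neither the existence nor the value of a $p$-colimit [HTT, 4.3.1.7, 4.3.1.8, 4.3.1.10].

**(K2)** Suppose that, for every functor $A\colon\mathcal D\to\mathcal C$ over $\mathbb F$ and every $M\in\mathcal M$, the diagram $\mathcal D_{/M}\to\mathcal C$ has a $p$-colimit over the evident cone in $\mathbb F$. Then restriction $\mathrm{Fun}_{/\mathbb F}(\mathcal M,\mathcal C)\to\mathrm{Fun}_{/\mathbb F}(\mathcal D,\mathcal C)$ has a left adjoint with invertible unit, whose values are these $p$-colimits [HTT, 4.3.2.13, 4.3.2.17].

### Proof of (A)

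Let $M\in\mathcal M_I$. The inclusion $(\mathcal D_I)_{/M}\subset\mathcal D_{/M}$ has a left adjoint: factor a morphism $E\to M$ as a cocartesian edge followed by a morphism in $\mathcal M_I$. So this inclusion is cofinal.

The category $(\mathcal D_I)_{/M}$ is sifted, by (1) and Lemma 2. Hence (S) and (K1) supply the $p$-colimits required in (K2). We obtain a fully faithful left adjoint $L$ on functors over $\mathbb F$. On each fibre it is the ordinary left Kan extension:
$$LA(M)=\operatorname*{colim}_{E\in(\mathcal D_I)_{/M}}A(E).\tag{3}$$
By Lemma 2, this colimit can be computed over $\mathcal U(M)$.

It remains to show that $LA$ preserves cocartesian edges when $A$ does. For $\alpha\colon I\to I'$, we must show that the natural map $\alpha_!LA(M)\to LA(\alpha_!M)$ is an equivalence. Naturality gives a commutative square, with both colimits taken over $E\in(\mathcal D_I)_{/M}$:
$$\begin{array}{ccc}
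\operatorname{colim}\alpha_!A(E)&\longrightarrow&\operatorname{colim}A(\alpha_!E)\\
\downarrow&&\downarrow\\
\alpha_!LA(M)&\longrightarrow&LA(\alpha_!M).
\end{array}$$
The top map is an equivalence because $A$ preserves cocartesian edges. The left map is an equivalence by (3) and (S). The right map is an equivalence by (3) and the cofinality of $\alpha$ in Lemma 2. So the bottom map is an equivalence, and the adjunction restricts to the full subcategories $\mathrm{Fun}^\otimes$. ∎

### Proof that $LA$ is a homology theory

We show that $\operatorname{colim}_iLA(U_i)\simeq LA(M)$ for every $M\in\mathcal M_I$ and every Weiss diagram $(U_i)$ in $M$.

For $N\in\mathcal M_I$, let $h_N$ be the presheaf $\mathrm{Map}(-,N)$ on $\mathcal D_I$. The fibres of $\operatorname{colim}_ih_{U_i}(E)\to h_M(E)$ are the spaces $\operatorname{colim}_i\mathrm{Map}_{/M}(E,U_i)$. They are contractible by (1) and Lemma 1. So $\operatorname{colim}_ih_{U_i}\simeq h_M$.

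For $c\in\mathcal C_I$, formula (3) gives an equivalence
$$\mathrm{Map}(LA(N),c)\simeq\mathrm{Map}\big(h_N,\ \mathrm{Map}(A(-),c)\big),$$
natural in $N$, where the right side is a mapping space of presheaves. Hence $\mathrm{Map}(LA(M),c)\simeq\lim_i\mathrm{Map}(LA(U_i),c)$ for all $c$, as required.

For (W1), this is the axiom of sequential unions. For a collar decomposition, (W3) is the restriction of $M_\bullet\to M$ along $Q\to\Delta^{op}$, so Lemma 3 gives excision. ∎

This proves the "only if" part of (B).

## 5. Uniqueness

Let $H$ be a finite group. Call a class $\mathcal G$ of $n$-dimensional $H$-manifolds *closed* if:

* (a) it contains the disks;
* (b) it is invariant under isotopy equivalence;
* (c) it contains $M$ whenever it contains the three pieces of a collar decomposition of $M$;
* (d) it contains $M$ whenever it contains an increasing sequence of open subsets with union $M$.

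**Proposition 4.** *A closed class contains every $n$-dimensional $H$-manifold.*

*Proof.* We use induction on $n$, for all finite groups at once. A $0$-manifold is a countable $H$-set, so (a) and (d) settle the case $n=0$.

Let $n\ge1$. Fix a smooth function $\rho\colon\mathbb R\to[-1,1]$ that equals $-1$ for $t\le-1$, equals $1$ for $t\ge1$, and has positive derivative in between.

**Step 1: cylinders.** The $(n-1)$-dimensional $H$-manifolds $N$ with $N\times\mathbb R\in\mathcal G$ form a closed class. By induction, $\mathcal G$ contains every cylinder $N\times\mathbb R$.

**Step 2: open subsets $\Omega\subset N\times\mathbb R$.** Choose a basis $J_1,J_2,\dots$ for the topology of $\mathbb R$ consisting of bounded open intervals, no two of which share an endpoint. Let $N_j$ be the largest open subset of $N$ with $N_j\times J_j\subset\Omega$. Then $\Omega=\bigcup_jN_j\times J_j$. By (d), we may replace $\Omega$ by the union of finitely many of these boxes.

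Let $\Sigma$ be the finite set of endpoints of the intervals involved. The slice
$$\Omega_t=\bigcup_{j\,:\,t\in J_j}N_j$$
is locally constant for $t\notin\Sigma$. It is monotone in $t$ near each point of $\Sigma$, because only one interval begins or ends there.

For a bounded interval $J=(a,b)$, put $\Omega|_J=\Omega\cap(N\times J)$. We prove $\Omega|_J\in\mathcal G$ by induction on the number of points in $J\cap\Sigma$. Taking $J$ large then gives $\Omega\in\mathcal G$.

Suppose $J\cap\Sigma$ has at most one point. After reflecting $\mathbb R$ if necessary, $\Omega_t$ is nondecreasing on $J$ and has a constant value $N'$ on some subinterval $(c,b)$. Consider the maps
$$(x,t)\mapsto\big(x,\ b-\lambda(b-t)\big),\qquad 1\ge\lambda\ge\frac{b-c}{b-a}.$$
They form an isotopy of self-embeddings of $\Omega|_J$. This isotopy starts at the identity, maps the cylinder $N'\times(c,b)$ into itself throughout, and ends with image inside that cylinder. So the inclusion of the cylinder is an isotopy equivalence. By Step 1 and (b), $\Omega|_J\in\mathcal G$.

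Otherwise, choose an interval $(c,d)\subset J\setminus\Sigma$ with points of $J\cap\Sigma$ on both sides. The slices are constant over $(c,d)$. So an affine reparametrization of $\rho(t)$ is a collar decomposition of $\Omega|_J$, with pieces $\Omega|_{(a,d)}$, $\Omega|_{(c,d)}$ and $\Omega|_{(c,b)}$. Each of these intervals contains fewer points of $\Sigma$ than $J$ does, so (c) applies.

**Step 3: open subsets of charts.** Let $\Omega$ be an open subset of an $n$-dimensional orthogonal $H$-representation $E$. Polar coordinates make $E\setminus\{0\}$ a cylinder. So if $0\notin\Omega$, Step 2 applies.

If $0\in\Omega$, choose $r>0$ with $\{|v|<2r\}\subset\Omega$. Then $v\mapsto\rho(2|v|/r-3)$ is a collar decomposition of $\Omega$. One piece is the disk $\{|v|<2r\}$, and the other two avoid $0$. Hence $\Omega\in\mathcal G$.

For $K\le H$, the $K$-manifolds $N$ with $H\times_KN\in\mathcal G$ form a closed class. Apply what we have proved so far to that class. It follows that $\mathcal G$ contains every open subset of $H\times_KE$, for every $n$-dimensional $K$-representation $E$.

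Call a manifold *good* if all its open subsets lie in $\mathcal G$. By the exponential map, each orbit in an $H$-manifold has a neighbourhood of the form $H\times_KE$. So every $H$-manifold is a countable union of good open subsets. By (d), it remains to show that a union of two good open subsets is good.

**Step 4: unions.** Let $M=U\cup U'$ with $U$ and $U'$ good. Every open subset of $M$ is again a union of two good open subsets, so it suffices to show $M\in\mathcal G$.

Choose a smooth invariant function $\psi\colon M\to[0,1]$ that equals $1$ outside $U$ and $0$ outside $U'$. By Sard's theorem, it has a regular value $c\in(0,1)$. Put $Z=\psi^{-1}(c)$.

Choose a complete invariant metric, for example the sum of the translates of a complete metric. The vector field $\nabla\psi/(1+|\nabla\psi|^2)$ is bounded, so it has a complete flow $\theta$. Along a flow line through $Z$, the function $\psi$ is strictly increasing. Such a line therefore meets $Z$ exactly once, transversally, and stays in $\{0<\psi<1\}$.

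Thus $(z,t)\mapsto\theta_t(z)$ identifies $Z\times\mathbb R$ with an open subset of $U\cap U'$. The subset $Z\times[-1,1]$ is closed in $M$, because $Z$ is closed and $[-1,1]$ is compact. Define
$$\phi=\begin{cases}\rho(t)&\text{on }Z\times\mathbb R,\\ \operatorname{sign}(\psi-c)&\text{on }M\setminus(Z\times[-1,1]).\end{cases}$$
These are smooth functions on open sets, and they agree on the overlap. They give a collar decomposition with
$$M_-\subset\{\psi<1\}\subset U,\qquad M_+\subset\{\psi>0\}\subset U'.$$
All three pieces lie in $\mathcal G$, so $M\in\mathcal G$ by (c). ∎

### End of the proof of (B)

Let $F$ be a homology theory. By §4, the counit $\eta\colon L(F|_{\mathcal D})\to F$ is a map of homology theories. Fix $H\le G$. Let $\mathcal G$ be the class of $H$-manifolds $N$ such that $\eta_N$ is an equivalence for every framing of $N$. This class is closed:

* (a) holds because $L$ is fully faithful.
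* (b) holds because an isotopy equivalence lifts to an equivalence of framed manifolds, for any framing of its target.
* (c) holds by excision. Indeed, $\eta$ is monoidal, so by (2) it is an equivalence on every $M_k$ once the three pieces lie in $\mathcal G$.
* (d) holds by the axiom of sequential unions.

By Proposition 4, $\eta$ is an equivalence on each fibre $\mathcal M_{G/H}$. By the Segal condition, it is an equivalence on all of $\mathcal M$. ∎

## 6. The presentable case

We prove (C) by unwinding Horev's definitions. Let $\mathcal C$ be a presentable $G$-symmetric monoidal category [H, §4.2]. Then its underlying $G$-category is $G$-cocomplete. In particular, the fibres are cocomplete and the restriction functors preserve colimits. Moreover, its indexed tensor products are *distributive* [NS, §3.2]; we recall below the case we need.

For an orbit $O$, we use two facts about colimits parametrized by the orbits over $O$, which we call $\underline O$-colimits.

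* An $\underline O$-colimit indexed by a constant category $\mathcal K$ is the ordinary $\mathcal K$-indexed colimit in $\mathcal C_O$. Both are left adjoint to the same constant-diagram functor.
* Restriction along a fibrewise cofinal functor does not change $\underline O$-colimits [S, Thm. 6.7].

**Condition (S).** By the Segal condition, every transport functor is built from projections, restrictions, and the indexed tensor products $g_\otimes\colon\mathcal C_X\to\mathcal C_O$ along maps $g\colon X\to O$. Here $\mathcal C_X$ is the product of the fibres over the orbits of $X$. Only $g_\otimes$ needs checking.

Let $u\colon\mathcal K\to\mathcal C_X$ be a diagram. Distributivity says that $g_\otimes(\operatorname{colim}u)$ is the $\underline O$-colimit of the induced diagram on the indexed product $\prod_g\mathcal K$. That diagram restricts to $g_\otimes\circ u$ along the diagonal $\mathcal K\to\prod_g\mathcal K$.

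Over an orbit $O'\to O$, this diagonal is the ordinary diagonal $\mathcal K\to\mathcal K^m$, where $m$ is the number of orbits of $X\times_OO'$. If $\mathcal K$ is sifted, it is cofinal for every $m\ge0$. The two facts above then give $g_\otimes(\operatorname{colim}u)\simeq\operatorname{colim}(g_\otimes\circ u)$. This proves (S).

**Identification of $L$.** Horev's functor $A\mapsto\int_-A$ is by definition the left adjoint of restriction on $\mathrm{Fun}^\otimes$, so it is $L$.

We also recover his pointwise definition. For $M\in\mathcal M_O$, he defines $\int_MA$ as the $\underline O$-colimit of $A$ over the parametrized slice of disks over $M$. The fibre of this slice over $a\colon O'\to O$ is $(\mathcal D_{O'})_{/a^*M}$. Restriction defines a functor to it from the constant category $(\mathcal D_O)_{/M}$, and this functor is fibrewise cofinal by (1) and Lemma 2. So the parametrized colimit is the ordinary colimit (3), and
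$$\int_MA\ \simeq\ LA(M)\ \simeq\ \operatorname*{colim}_{U\in\mathcal U(M)}A(U).\qquad∎$$
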